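\documentclass[12pt]{article}

\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newtheorem{mechanism}{Mechanism}

\begin{document}

\title{Identification of beliefs from risk attitudes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Choices among acts are widely held to reveal nothing about beliefs once utility may depend on the state. We show that this is essentially a peculiarity of expected utility. Our agent has a belief, ranks state-payment pairs in an unknown way, and respects stochastic dominance. If money can compensate her for every state, we determine exactly which beliefs fit her choices: a single belief, a geometric lattice of beliefs, or all full-support beliefs. The last case arises only under unbounded expected utility and one gain-loss variant of it. If payments are bounded but can outweigh her stakes, the belief is unique for a generic risk attitude, and a continuum of beliefs survives only if she maximizes expected utility over some range of payments. Finally, two reports to a scoring rule, which differ only in a fallback payment, reveal the entire belief of an agent with the usual Allais-type preferences. We use no proxy, no influential action and no hypothetical choice.
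\end{abstract}

\section{Introduction}

The beliefs that economists most want to measure concern events that people care about. Suppose that we ask a worker to bet on whether her plant will close. She may take the bet because she finds closure likely, or because money is worth more to her when she is unemployed. Under subjective expected utility (SEU) no choice among acts separates these explanations, because probability and marginal utility enter only as a product \citep{KSV1983,SSK1990}. The same difficulty arises when voters forecast elections and when patients forecast their recovery.

There have been two responses. One is to assume that utility is state-independent, as standard elicitation methods do. The other is to bring in something that moves the agent's belief. In this spirit, \citet{Tsakas2021} lets the analyst take an action that influences the state, and learns the direction in which beliefs are misreported. \citet{Tsakas2023} obtains full identification from a proxy. This is an auxiliary variable with a known distribution, which is sufficiently correlated with the state, and in which the agent has no stakes given the state. The analyst has to find such a variable for each event of interest and defend these assumptions.

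We return to the original question: when do choices among acts, over the original state space, identify beliefs? We answer it for probabilistically sophisticated agents \citep{MS1992,MS1995}, with the state included in the description of the consequence. The agent has a belief and a ranking of state-payment pairs, and she respects first-order stochastic dominance. The analyst knows neither the ranking nor the agent's attitude towards risk. We impose no functional form and, for the identification results, no differentiability.

The idea is as follows. An agent who departs from expected utility evaluates small gambles with different local utility functions, depending on the other risks that she faces \citep{Machina1982}. Plot one local utility against another. The choices that concern a given state reveal an arc of this curve, shrunk by the probability of that state. The arcs of different states overlap whenever money can outweigh the stakes, and odds can then be read off as the relative sizes of two copies of the same arc. For an SEU agent the curve is a straight line, which looks the same at every scale. This is the source of the identification problem.

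We prove three results. Theorem \ref{T:tri} is a complete classification for the case where money can compensate for every state. Either the belief is unique, or odds are determined up to powers of one number, or nothing can be learned. The second case requires all local utilities to repeat themselves exactly on a geometric scale. The third occurs if and only if utility is unbounded and the agent cares only about expected gains and expected losses of utility.

Theorem \ref{T:bounded} allows bounded payments. It assumes only that no event is so important that its worst consequence is as good as the best consequence outside it. Without this assumption every belief fits every preference. With it, the belief is unique for a generic risk attitude, and a continuum of beliefs can survive only if the agent maximizes expected utility over some range of payments.

Theorem \ref{T:mech} turns the argument into a mechanism. The agent faces the same scoring rule twice, and only a fallback payment changes. Under a condition that can be checked from the two reports, an explicit formula returns her belief, whatever the number of states. The condition holds under inverse-S probability weighting, under strict fanning out, and for an SEU consumer with decreasing absolute risk aversion who adjusts her savings before the uncertainty is resolved.

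The observation that departures from SEU can restore identification is not ours. \citet{ChewWang2020} make it for rank-dependent utility, while \citet{Karni2020} shows that the problem persists in other specifications. \citet{Mononen2024} obtains identification in general models of ambiguity when the set of probabilities is full-dimensional, whereas our agent has a single belief. To our knowledge, the boundary between identification and its failure has not been determined before for the class of probabilistically sophisticated agents, nor has a mechanism been built on it.

Within SEU, \citet{Karni1999} and \citet{JaffrayKarni1999} elicit beliefs using bounded utilities and arbitrarily large payments, or by treating stakes as hidden endowments. \citet{Dreze1987} lets the agent influence the state, and \citet{Lu2019} uses stochastic choice under different information structures. See \citet{Baccelli2017} for a survey. Methodologically, we use the largest subrelation of a preference that satisfies independence \citep{CV2009,CMM2017} and its multi-utility representation \citep{DMO2004,Evren2008}. Our exchanges of probability between states are related to the exchangeable events of \citet{ChewSagi2006}.

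Section \ref{S:background} sets up the model. Section \ref{S:ident} contains the identification results, and Section \ref{S:mech} the mechanism. Section \ref{S:disc} discusses assumptions and implementation.

\section{Background}\label{S:background}

\subsection{State-dependent probabilistic sophistication}

Let $\Theta$ be a finite set of at least two states, and let $X\subseteq\mathbb R$ be a nondegenerate interval of payments. For $K\subseteq\mathbb R$, let $\mathcal L_K$ be the set of Borel probability measures with compact support in $K$. An act is an element $f=(f_\theta)$ of $\mathcal F=\mathcal L_X^\Theta$, and acts are mixed state by state. Dominance always means first-order stochastic dominance.

The analyst observes a complete and transitive preference $\succeq$ over $\mathcal F$. We assume throughout that it is \emph{continuous}, i.e., closed in the weak topology on $\mathcal L_K^\Theta$ for every compact $K\subseteq X$. We also assume that it is \emph{monotone}, i.e., $f\succ g$ whenever $f\neq g$ and $f_\theta$ dominates $g_\theta$ at every state.

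A \emph{belief} is a full-support probability $\mu$ over $\Theta$. The agent's \emph{stakes} are described by continuous, strictly increasing functions $u_\theta:X\to\mathbb R$, where $u_\theta(x)$ measures how good it is to receive $x$ at $\theta$. An act induces the distribution of utility
\[
F_f:=\sum_{\theta}\mu_\theta\,(f_\theta\circ u_\theta^{-1}).
\]

\begin{definition}
The pair $(\mu,u)$ \emph{rationalizes} $\succeq$ if $f\succeq g$ whenever $F_f$ dominates $F_g$.
\end{definition}

Equivalently, the agent ranks acts through some monotone ranking of the distributions $F_f$. When this ranking is represented by a function $V$, we call $V$ her \emph{risk attitude}. State-dependent SEU is the case $V(F)=\int z\,dF$. The definition is ordinal in $u$: we may \emph{rescale} all the $u_\theta$ by one continuous, strictly increasing function.

Two states \emph{overlap} if their ranges $u_\theta(X)$ share a nondegenerate interval. Stakes are \emph{connected} if any two states are joined by a chain of overlapping states. This fails exactly when there is an event $E\neq\emptyset,\Theta$ whose consequences are all weakly better than all consequences outside $E$. Stakes are \emph{compensable} if all the ranges coincide, as they do when $X=\mathbb R$ and every state has a finite monetary equivalent. We write $Z:=\bigcup_\theta u_\theta(X)$.

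\begin{remark}\label{R:overlap}
Some overlap is indispensable. Take any belief and any $u$ with disjoint ranges. Then $F_f$ dominates $F_g$ only if $f$ dominates $g$ at every state. Hence this pair rationalizes every monotone preference.
\end{remark}

\subsection{Local utilities}

Write $f\succeq^*g$ if $\alpha f+(1-\alpha)h\succeq\alpha g+(1-\alpha)h$ for all $h\in\mathcal F$ and $\alpha\in(0,1]$. If also $g\succeq^*f$, we write $f\sim^*g$ and call the two acts \emph{perfect substitutes}. For $w\in C(X)^\Theta$, let $w(f):=\sum_\theta\int w_\theta\,df_\theta$, and define
\[
\mathcal W:=\{w\in C(X)^\Theta:\ w(f)\geq w(g)\text{ whenever }f\succeq^*g\}.
\]
This set depends only on the observed preference. The next lemma adapts the multi-utility theorems cited above, and we prove it for completeness.

\begin{lemma}\label{L:core}
We have $f\succeq^*g$ if and only if $w(f)\geq w(g)$ for all $w\in\mathcal W$. Every $w\in\mathcal W$ has nondecreasing components, and some $w^0\in\mathcal W$ has strictly increasing components.
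\end{lemma}

\begin{proof}
With uniform convergence on compact sets, $C(X)^\Theta$ is a Fr\'echet space. Its dual consists of profiles of compactly supported signed measures. Consider the cone $\mathcal C:=\{t(f-g):t>0,\ f\succeq^*g\}$.

We first show that $f'-g'\in\mathcal C$ implies $f'\succeq^*g'$. Let $f'-g'=t(f-g)$ with $f\succeq^*g$. Fix $\delta\in(0,1)$, put $h_s:=\delta g+(1-\delta)(sf'+(1-s)g')$, and take an integer $N$ with $\alpha:=(1-\delta)t/N\leq\delta$. For $s\leq1-1/N$ there is an act $h$ with $h_s=\alpha g+(1-\alpha)h$ and $h_{s+1/N}=\alpha f+(1-\alpha)h$. So $h_1\succeq h_0$ by transitivity, and letting $\delta\to0$ gives $f'\succeq g'$. The same argument applies to mixtures of $f'$ and $g'$ with a third act, so $f'\succeq^*g'$.

Let $B(K,t)$ be the set of profiles whose components have support in a compact set $K$ and total variation at most $t$. It is weak$^*$ compact and metrizable. Any element of it whose components have total mass zero can be written as $t(f-g)$ with $f,g\in\mathcal L_K^\Theta$. So any two elements of $\mathcal C$ can be written with a common $t$, as $t(f-g)$ and $t(f'-g')$. Since $\frac12f+\frac12f'\succeq^*\frac12g+\frac12f'\succeq^*\frac12g+\frac12g'$, the cone is convex. Moreover, $\mathcal C\cap B(K,t)$ is closed, because $\mathcal L_K^\Theta$ is compact and $\succeq$ is continuous.

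By the Krein--\v{S}mulian theorem, a convex set in the dual of a Fr\'echet space is weak$^*$ closed if its intersection with the polar of every neighborhood of zero is \citep[IV.6.4]{Schaefer1971}. Each such polar lies in some $B(K,t)$. Hence $\mathcal C$ is closed, and the separation theorem gives the first claim.

Finally, let $f$ differ from $g$ only by paying $y$ instead of $x<y$ at $\theta$. Then $f\succeq^*g$, but not conversely. So $w_\theta(y)\geq w_\theta(x)$ for all $w\in\mathcal W$, with strict inequality for some $w$. Pick such a $w$ for each state and each rational pair $x<y$. Their sum, with sufficiently small positive weights, is the required $w^0$.
\end{proof}

\section{Identifying beliefs from choices among acts}\label{S:ident}

We write $\doteq$ for equality of functions up to an additive constant. The following lemma expresses the idea that every state reveals an arc of the same curve, scaled by its probability.

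\begin{lemma}\label{L:arcs}
A pair $(\mu,u)$ with connected stakes rationalizes $\succeq$ if and only if for every $w\in\mathcal W$ there is a continuous nondecreasing $U:Z\to\mathbb R$ such that
\begin{equation}\label{E:arcs}
w_\theta\doteq\mu_\theta\,U\circ u_\theta\quad\text{for all }\theta\in\Theta.
\end{equation}
\end{lemma}

\begin{proof}
If (\ref{E:arcs}) holds, then $w(f)-w(g)=\int U\,d(F_f-F_g)$. This is nonnegative when $F_f$ dominates $F_g$, so $f\succeq g$ by Lemma \ref{L:core}.

Conversely, let $(\mu,u)$ rationalize $\succeq$, and let distinct states $\theta$ and $\eta$ overlap. Take payments $x<x'$ and $y<y'$ with $u_\theta(x)=u_\eta(y)$ and $u_\theta(x')=u_\eta(y')$. Consider two acts that make the same sure payments at all other states, and satisfy
\begin{equation}\label{E:swap}
\begin{aligned}
f_\theta&=\mu_\eta\delta_{x'}+(1-\mu_\eta)\delta_x, &\qquad f_\eta&=\delta_y,\\
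g_\theta&=\delta_x, &\qquad g_\eta&=\mu_\theta\delta_{y'}+(1-\mu_\theta)\delta_y.
\end{aligned}
\end{equation}
Then $F_f=F_g$, and this remains so after mixing with any act. Hence $f\sim^*g$, and every $w\in\mathcal W$ satisfies
\begin{equation}\label{E:rate}
\frac{w_\theta(x')-w_\theta(x)}{\mu_\theta}=\frac{w_\eta(y')-w_\eta(y)}{\mu_\eta}.
\end{equation}
So the functions $U_\theta:=w_\theta\circ u_\theta^{-1}/\mu_\theta$ differ pairwise by constants on the intersections of their domains.

Order the states so that each one after the first overlaps an earlier one. Suppose that $U$ has been constructed on the union of the earlier ranges, which is an interval. On the intersection of that interval with the next range $u_\theta(X)$, the function $U-U_\theta$ is continuous and takes finitely many values. It is therefore constant, and $U_\theta$ plus this constant extends $U$.
\end{proof}

We call the functions $U$ in (\ref{E:arcs}) the \emph{local utilities} of $(\mu,u)$. We will also use an elementary fact: a continuous function that reproduces itself under arbitrarily small affine motions is a straight line.

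\begin{lemma}\label{L:grid}
Let $q$ be continuous on an open interval $J$. Let $\psi_k(z)=\lambda_kz+c_k$ have no fixed point in $J$, with $\lambda_k\to1$ and $c_k\to0$. Suppose that, for each $k$, the difference $q(\psi_k(z))-\lambda_kq(z)$ is constant over those $z\in J$ with $\psi_k(z)\in J$. Then $q$ is affine.
\end{lemma}

\begin{proof}
Replacing $\psi_k$ by its inverse if necessary, assume that $\psi_k(z)>z$ on $J$. Fix $a<b$ in $J$. For large $k$, the iterates $z_j$ of $a$ under $\psi_k$ cross $[a,b]$ without leaving $J$, in steps that vanish uniformly as $k\to\infty$. From one step to the next, both $z_{j+1}-z_j$ and $q(z_{j+1})-q(z_j)$ are multiplied by $\lambda_k$. So the points $(z_j,q(z_j))$ are collinear. By continuity, $q$ is affine on $[a,b]$.
\end{proof}

\subsection{Compensable stakes}

Let the agent's actual pair $(\mu,u)$ have compensable stakes. A \emph{symmetry with multiplier} $\lambda>0$ is an increasing homeomorphism $\phi$ of $Z$ such that
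\[
U\circ\phi\doteq\lambda U\quad\text{for every local utility }U.
\]
Symmetries form a group under composition, and their multipliers form a multiplicative group $\Lambda$, which is unaffected by rescaling.

We say that $u$ is \emph{centered} if $Z$ is either $\mathbb R$ or a half-line with endpoint $0$. The agent is a \emph{gain-loss agent} if, after some rescaling, $u$ is centered and she is indifferent between any two acts with the same values of $\int z^+dF$ and $\int z^-dF$. Here $z^+=\max\{z,0\}$ and $z^-=\max\{-z,0\}$. An SEU agent with unbounded utility is an example.

\begin{theorem}\label{T:tri}
Let $(\mu,u)$ rationalize $\succeq$ with compensable stakes. A belief $\mu'$ belongs to some rationalization with compensable stakes if and only if
\begin{equation}\label{E:lattice}
\frac{\mu'_\theta/\mu'_\eta}{\mu_\theta/\mu_\eta}\in\Lambda\quad\text{for all }\theta,\eta\in\Theta.
\end{equation}
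Moreover, exactly one of the following holds.
\begin{itemize}
\item[(i)] $\Lambda=\{1\}$, so the belief is identified.
\item[(ii)] $\Lambda=\{\rho^k:k\in\mathbb Z\}$ for some $\rho>1$. In this case, after a rescaling, $u$ is centered and every local utility satisfies $U(\rho z)\doteq\rho U(z)$.
\item[(iii)] $\Lambda=(0,\infty)$, so every belief fits. This happens if and only if the agent is a gain-loss agent.
\end{itemize}
\end{theorem}

\begin{proof}
\emph{Step 1: the set of beliefs.} Put $a_\theta:=\mu'_\theta/\mu_\theta$. Suppose that $(\mu',u')$ is a rationalization with compensable stakes, and let $\chi_\theta:=u_\theta\circ(u'_\theta)^{-1}$. Take $w\in\mathcal W$, with local utilities $U$ and $U'$ under the two pairs. By Lemma \ref{L:arcs}, $U\circ\chi_\theta\doteq a_\theta U'$ at every state. Hence $\chi_\theta\circ\chi_\eta^{-1}$ is a symmetry with multiplier $a_\theta/a_\eta$, which gives (\ref{E:lattice}).

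Conversely, assume (\ref{E:lattice}) and fix $\eta$. Choose symmetries $\phi_\theta$ with multipliers $a_\theta/a_\eta$, and let $u'_\theta:=\phi_\theta^{-1}\circ u_\theta$. These stakes are compensable, and every $w\in\mathcal W$ satisfies
\[
w_\theta\doteq\mu_\theta\,U\circ\phi_\theta\circ u'_\theta\doteq\mu'_\theta\,(U/a_\eta)\circ u'_\theta.
\]
By Lemma \ref{L:arcs}, $(\mu',u')$ rationalizes $\succeq$.

\emph{Step 2: gain-loss agents.} Let $u$ be centered. We claim that the agent is indifferent between any two acts with the same two moments if and only if every local utility is a linear combination of $1$, $z^+$ and $z^-$. Sufficiency follows from Lemma \ref{L:core}. For necessity, note that acts with the same two moments are then perfect substitutes. So, on profiles of measures with zero mass at each state, every $w\in\mathcal W$ vanishes wherever both moments vanish, and is therefore a linear combination of them. This proves the claim. In particular, for a gain-loss agent every dilation $z\mapsto\lambda z$ is a symmetry, and $\Lambda=(0,\infty)$.

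\emph{Step 3: classification.} Rescale $u$ by the local utility of $w^0$, which is strictly increasing. The identity is now a local utility, so every symmetry is affine, with slope equal to its multiplier. Suppose that $\Lambda\neq\{1\}$, and take a symmetry $\phi$ with slope $\lambda<1$. Translate $u$ so that $\phi(z)=\lambda z$. Since $\lambda Z=Z$, it follows that $u$ is centered.

Suppose first that some symmetry $\psi$, extended affinely to $\mathbb R$, does not fix $0$. Then $\psi$ does not commute with $\phi$, so $\tau:=\psi\phi\psi^{-1}\phi^{-1}$ is a translation by some $b\neq0$. The symmetries $\phi^k\tau\phi^{-k}$ are translations by $\lambda^kb\to0$. By Lemma \ref{L:grid} every local utility is affine, and by Step 2 we are in case (iii) with a gain-loss agent.

Otherwise every symmetry is a dilation. A nontrivial subgroup of $(0,\infty)$ is either cyclic or dense. If $\Lambda$ is cyclic, we are in case (ii). If it is dense, there are symmetries $z\mapsto\lambda_kz$ with $1\neq\lambda_k\to1$. By Lemma \ref{L:grid}, every local utility is affine on each side of $0$. Being continuous, it is a combination of $1$, $z^+$ and $z^-$. By Step 2, we are again in case (iii) with a gain-loss agent.
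\end{proof}

The intermediate case does occur, although it takes a contrived agent.

\begin{example}
Let $X=(0,\infty)$, $u_\theta(x)=x$, and $V(F)=\int z\,dF+(\int\xi\,dF)^2$, where $\xi(z):=z(2+\sin\ln z)$. As in Step 2, every local utility is a combination of $1$, $z$ and $\xi$. Differentiating the inequality that defines $\succeq^*$ at $\alpha=0$ shows that $z+2b\xi$ is a local utility for every $b>0$. So a symmetry must be a dilation with $\xi(\lambda z)\doteq\lambda\xi(z)$, and every such dilation is a symmetry. Hence odds are identified exactly up to powers of $e^{2\pi}$.
\end{example}

\begin{remark}
An SEU agent with bounded utility and compensable stakes falls under (i). Here identification comes from the common bounds of the $u_\theta$, much as in \citet{Karni1999}, and rests on extreme payments. The next theorem does not rely on such a normalization.
\end{remark}

\subsection{Bounded payments}

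We now require only connected stakes, and $X$ may be any interval, including a compact one. Let $\mathcal I$ be the set of beliefs that belong to some rationalization with connected stakes.

We say that the agent \emph{maximizes expected utility on a range} if there are a state $\theta$, a nonempty open interval $Y\subseteq X$ and a bounded, continuous, strictly increasing $v:Y\to\mathbb R$ with the following property. Whenever $f$ and $g$ differ only in how $f_\theta$ and $g_\theta$ distribute probability within $Y$, we have $f\succeq g$ if and only if $\int_Yv\,df_\theta\geq\int_Yv\,dg_\theta$.

Let $\mathcal V$ be the set of functions $V:\mathcal L_{\mathbb R}\to\mathbb R$ that are weakly increasing with respect to dominance and continuous on each $\mathcal L_{[-k,k]}$. It is completely metrizable under uniform convergence on each of these sets. We say that $V$ has \emph{no flat segment} if $\alpha\mapsto V(\alpha F+(1-\alpha)G)$ is nonconstant whenever $F\neq G$. Such a $V$ is strictly increasing, so with any $(\mu,u)$ it defines a continuous monotone preference. Every strictly quasiconcave or strictly quasiconvex $V\in\mathcal V$ is an example.

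\begin{theorem}\label{T:bounded}
Let $(\mu,u)$ rationalize $\succeq$ with connected stakes.
\begin{itemize}
\item[(a)] The set $\mathcal I$ is countable, unless the agent maximizes expected utility on a range.
\item[(b)] If any two finitely supported perfect substitutes induce the same distribution of utility, then $\mathcal I=\{\mu\}$. This holds whenever her risk attitude has no flat segment.
\item[(c)] The risk attitudes with no flat segment form a dense $G_\delta$ subset of $\mathcal V$.
\end{itemize}
\end{theorem}

Thus, a generic risk attitude identifies every belief, for all connected stakes at once. The analyst does not need to know that the agent's risk attitude is generic, because $\mathcal I$ is computed against all alternatives.

\begin{proof}
(a) For $w\in\mathcal W$, put $q^w_\theta:=w_\theta\circ(w^0_\theta)^{-1}$. Take any rationalization $(\mu',u')$ with connected stakes, in which distinct states $\theta$ and $\eta$ overlap. Let $A$ send $w^0_\theta(x)$ to $w^0_\eta(y)$ whenever $u'_\theta(x)=u'_\eta(y)$. Its domain contains an open interval $J$ with rational endpoints. By (\ref{E:rate}), $A$ is affine with slope $\lambda=\mu'_\eta/\mu'_\theta$, and
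\begin{equation}\label{E:match}
q^w_\eta\circ A\doteq\lambda\,q^w_\theta\quad\text{on }J,\text{ for all }w\in\mathcal W.
\end{equation}

A belief is determined by its odds along a spanning tree of overlapping states. So if $\mathcal I$ is uncountable, there are fixed $\theta$, $\eta$ and $J$ for which (\ref{E:match}) holds for affine maps with uncountably many different slopes. Choose one map for each slope. An uncountable subset of the plane contains one of its accumulation points, so among these maps there are $A$ and $A_k\to A$ with slopes $\lambda_k\neq\lambda$.

Put $\psi_k:=A^{-1}\circ A_k$. These maps converge to the identity, and each has one fixed point. By (\ref{E:match}), $q^w_\theta\circ\psi_k-(\lambda_k/\lambda)q^w_\theta$ is constant on $J\cap\psi_k^{-1}(J)$. Among two disjoint open subintervals of $J$, one, say $J'$, contains no fixed point of $\psi_k$ for infinitely many $k$. By Lemma \ref{L:grid}, every $q^w_\theta$ is affine on $J'$.

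Let $Y:=(w^0_\theta)^{-1}(J')$ and $v:=w^0_\theta$. On $Y$, every $w_\theta$ is a nonnegative multiple of $v$ plus a constant. Let $f$ and $g$ differ only within $Y$ at $\theta$. By Lemma \ref{L:core}, $\int_Yv\,df_\theta\geq\int_Yv\,dg_\theta$ implies $f\succeq g$. If the inequality is strict, shift a little of the mass of $f_\theta$ downwards within $Y$, to get an act $f'$ with $f\succ f'\succeq g$. So the agent maximizes expected utility on a range.

(b) Let $(\mu',u')$ be a rationalization with connected stakes, in which distinct states $\theta$ and $\eta$ overlap. Construct the acts (\ref{E:swap}) from $(\mu',u')$. They are perfect substitutes, so they also induce the same distribution under $(\mu,u)$. That is,
\[
\mu_\theta\mu'_\eta\bigl(\delta_{u_\theta(x')}-\delta_{u_\theta(x)}\bigr)=\mu_\eta\mu'_\theta\bigl(\delta_{u_\eta(y')}-\delta_{u_\eta(y)}\bigr).
\]
Comparing total variations gives $\mu_\theta/\mu_\eta=\mu'_\theta/\mu'_\eta$, and connectedness yields $\mu'=\mu$. For the second claim, note that if $f\sim^*g$, then $V$ is constant on the segment from $F_g$ to $F_f$.

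(c) Write $S_F(z):=F((z,\infty))$. The distance $d(F,G):=\int|S_F-S_G|\,dz$ metrizes the compact set $\mathcal L_{[-k,k]}$. Let $\mathcal V_k$ be the set of $V\in\mathcal V$ that are constant on the segment between some $F,G\in\mathcal L_{[-k,k]}$ with $d(F,G)\geq1/k$. It is closed by compactness, and the functions with no flat segment form the complement of $\bigcup_k\mathcal V_k$. It remains to prove density.

Fix $V\in\mathcal V$. Let $\hat F_m$ be the empirical distribution of $m$ independent draws from $F$, and define
\[
V_m(F):=\mathbb E\bigl[V(\hat F_m)\bigr]+\frac1m\int S_F(z)^{2m}e^{-z^2}dz.
\]
The first term integrates a continuous nondecreasing function of $m$ variables against $F^{\otimes m}$, so $V_m\in\mathcal V$. On $\mathcal L_{[-k,k]}$ we have $\mathbb E[d(\hat F_m,F)]\leq k/\sqrt m$, and $V$ is uniformly continuous. Hence $V_m\to V$. Along the segment between $F\neq G$, the first term is a polynomial of degree at most $m$. The second is a polynomial of degree $2m$, with leading coefficient $\frac1m\int(S_F-S_G)^{2m}e^{-z^2}dz>0$. So $V_m$ has no flat segment.
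\end{proof}

\begin{example}[Rank-dependent utility]\label{X:rdu}
Following \citet{Quiggin1982}, let
\[
V(F)=\int_0^\infty\omega(S_F(z))\,dz-\int_{-\infty}^0\bigl(1-\omega(S_F(z))\bigr)\,dz,
\]
where $\omega$ is an increasing homeomorphism of $[0,1]$ that is affine on no interval. We verify the condition in (b).

Suppose that $f\sim^*g$ are finitely supported and $F_f\neq F_g$. Then $S_{F_f}$ and $S_{F_g}$ are constant, with difference $\nu\neq0$, on an interval $(a,b)$ whose closure lies in some $u_\theta(X)$. Fix sure payments at the other states, and shrink $(a,b)$ so that it avoids their utilities. Let $h_p$ make these payments and, at $\theta$, yield utility $b$ with probability $p$ and $a$ otherwise.

The acts $\alpha f+(1-\alpha)h_p$ and $\alpha g+(1-\alpha)h_p$ have the same value for all $p$. In the difference of their values, only the integral over $(a,b)$ can depend on $p$. Hence, for every small $\alpha$, the increment $\omega(s+\alpha\nu)-\omega(s)$ is constant as $s$ ranges over a fixed open interval. By Lemma \ref{L:grid}, $\omega$ is affine there, a contradiction. So the belief is identified.
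\end{example}

\section{Eliciting beliefs with two reports}\label{S:mech}

The previous results use the whole preference relation. We now show that two choices can be enough. Normalize the prize to $1$, let $[0,1]\subseteq X$, and assume that the stakes remain connected when payments are restricted to $[0,1]$. Put $Z_0:=\bigcup_\theta u_\theta([0,1])$.

A \emph{report} is a profile $r$ of measurable functions $r_\theta:[0,1]\to[0,1]$ with $\sum_\theta r_\theta\leq1$. Its \emph{cost} is
\[
c(r):=\frac12\sum_\theta\int_0^1r_\theta(t)^2dt\leq\frac12.
\]
The act $\pi_r$ begins with a fair coin toss. On heads, an amount $t$ is drawn uniformly from $[0,1]$, and is paid with probability $r_\theta(t)$, where $\theta$ is the realized state. On tails, the prize is paid with probability $1-c(r)$. In all other cases the payment is $0$. This is a quadratic scoring rule that pays in probabilities, as in \citet{HossainOkui2013}, run for all prizes at once.

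\begin{mechanism}
Fix $\alpha\in(0,1/2]$ and two fallback payments $x_1\leq0$ and $x_2\geq1$ in $X$. In task $k\in\{1,2\}$, the agent chooses a report $r$ and receives the act
\[
f^k_r:=\alpha\pi_r+(1-\alpha)\delta_{x_k}.
\]
The tasks are separate decision problems, and all randomization takes place after the report.
\end{mechanism}

We call the agent \emph{smooth} if she has a risk attitude $V$ with the following property. For every distribution $F$ that she can induce in a task, there is a continuous, strictly increasing $U_F$ on $Z_0$ such that
\[
\lim_{\varepsilon\downarrow0}\frac{V(F+\varepsilon(G-F))-V(F)}{\varepsilon}=\int U_F\,d(G-F)
\]
for every $G$ that she can induce in the same task.

\begin{theorem}\label{T:mech}
Let the agent be smooth.
\begin{itemize}
\item[(a)] Each task $k$ has an optimal report. Every optimal report $r^k$ is almost everywhere equal to, and will be identified with,
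\begin{equation}\label{E:report}
r^k_\theta(t)=\mu_\theta\bigl[U_k(u_\theta(t))-U_k(u_\theta(0))\bigr],
\end{equation}
where $U_k$ is a positive multiple of $U_F$ at the chosen distribution $F$.
\item[(b)] Suppose that $r^2_\theta$ is a strictly concave transformation of $r^1_\theta$ at every state. For $s>0$, let $t_\theta(s)$ maximize $r^2_\theta-sr^1_\theta$. If $t_\theta(s)$, $t_\theta(s')$, $t_\eta(s)$ and $t_\eta(s')$ all lie in $(0,1)$ and $t_\theta(s)\neq t_\theta(s')$, then
\begin{equation}\label{E:formula}
\frac{\mu_\theta}{\mu_\eta}=\frac{r^1_\theta(t_\theta(s))-r^1_\theta(t_\theta(s'))}{r^1_\eta(t_\eta(s))-r^1_\eta(t_\eta(s'))}.
\end{equation}
Such $s,s'$ exist for every pair of states that overlap on $[0,1]$. Hence the two reports determine $\mu$.
\end{itemize}
\end{theorem}

\begin{proof}
(a) The closure of the menu is compact, so it has a best element $f=\lim_jf^k_{r(j)}$. Along a subsequence, $r(j)$ converges weakly in $L^2$ to a report $r$, and $c(r(j))\to\bar c\geq c(r)$. Then $f$ is the act $f^k_r$ with $\bar c$ in place of $c(r)$. So $f^k_r\succeq f$, and $r$ is optimal.

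Let $r^k$ be optimal and induce $F$, and let another report $r$ induce $G$. Since $c$ is convex, the report $(1-\varepsilon)r^k+\varepsilon r$ induces a distribution that dominates $F+\varepsilon(G-F)$. Hence $V(F+\varepsilon(G-F))\leq V(F)$, and so $\int U_F\,d(G-F)\leq0$.

Put $D_\theta(t):=\mu_\theta[U_F(u_\theta(t))-U_F(u_\theta(0))]$ and $D:=\sum_\theta D_\theta(1)>0$. We have shown that $r^k$ maximizes
\[
\sum_\theta\int_0^1\Bigl(D_\theta(t)\,r_\theta(t)-\frac D2\,r_\theta(t)^2\Bigr)dt.
\]
The pointwise maximizer $r_\theta=D_\theta/D$ is a feasible report. This gives (\ref{E:report}) with $U_k=U_F/D$.

(b) Let $\varphi:=U_2\circ U_1^{-1}$ and $b_\theta:=U_1(u_\theta(0))$. By (\ref{E:report}),
\[
r^2_\theta\circ(r^1_\theta)^{-1}(y)=\mu_\theta\bigl[\varphi(b_\theta+y/\mu_\theta)-\varphi(b_\theta)\bigr].
\]
So $\varphi$ is strictly concave on each interval $U_1(u_\theta([0,1]))$. By connectedness, the interiors of these intervals cover the interior of $U_1(Z_0)$. Hence $\varphi$ is strictly concave throughout, and $U_2-sU_1$ has a unique local maximizer $z(s)$ on $Z_0$.

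If $t_\theta(s)\in(0,1)$, then $u_\theta(t_\theta(s))$ is a local maximizer, so it equals $z(s)$. By (\ref{E:report}), the numerator and the denominator in (\ref{E:formula}) are therefore $\mu_\theta$ and $\mu_\eta$ times the same nonzero number $U_1(z(s))-U_1(z(s'))$.

Finally, if $\theta$ and $\eta$ overlap, take $z\neq z'$ in the interior of both ranges. Let $s$ and $s'$ be supergradients of $\varphi$ at $U_1(z)$ and $U_1(z')$. They are positive and have the required properties.
\end{proof}

To see what (\ref{E:formula}) does, plot $r^2_\theta$ against $r^1_\theta$, one curve per state. Points with parallel tangents correspond to consequences that the agent finds equally good. Two such matches cut out an arc on each curve, and the ratio of the widths of these arcs is the odds ratio. In contrast, the endpoints $r^1_\theta(1)$ are the usual reported probabilities, distorted by the stakes. So we learn the size of the misreport as well as its direction.

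The hypothesis of (b) concerns the reports alone, so the analyst can check it. It holds whenever $U_2$ is a strictly concave transformation of $U_1$; the strictly convex case follows by exchanging the tasks. Let $F_1$ and $F_2$ be the chosen distributions. Because $\alpha\leq1/2$ and $\pi_r$ pays the prize with probability at least $1/4$, $F_2$ strictly dominates $F_1$ whatever the reports.

\begin{example}[Fanning out]
Hypothesis II of \citet{Machina1982}, which he proposed to account for the Allais paradox, says that local utilities become more concave as the distribution improves. Its strict form gives the hypothesis of (b) directly.
\end{example}

\begin{example}[Inverse-S weighting]
In Example \ref{X:rdu}, let $\omega$ be continuously differentiable on $(0,1)$ with $\omega'>0$. Let it be strictly concave below some $p^*$ and strictly convex above it, which is the shape commonly found in experiments \citep{TK1992}. Choose $\alpha\leq\min\{p^*,1-p^*\}$. Choose fallback payments with $u_\theta(x_1)\leq\min Z_0$ and $u_\theta(x_2)\geq\max Z_0$ at every state, as is possible under compensable stakes.

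Each $\pi_r$ pays $0$ and $1$ with probability at least $1/4$ each. So, inside $Z_0$, the tail probabilities $S_F$ stay away from $0$ and $1$, and the agent is smooth with $U_F(z)=\int^z\omega'(S_F)$. Inside $Z_0$ we also have $S_{F_1}\leq\alpha\leq p^*\leq1-\alpha\leq S_{F_2}$. Both tails are strictly decreasing there, because $r^k_\theta(t)>0$ for $t>0$. Hence $\omega'(S_{F_2})/\omega'(S_{F_1})$ is strictly decreasing, and the hypothesis of (b) holds.
\end{example}

\begin{example}[An SEU consumer]\label{X:saver}
Let $u_\theta(x)$ be the monetary equivalent of receiving $x$ at $\theta$. Suppose that the agent chooses savings $a$ from a compact interval before the uncertainty is resolved. As in \citet{Machina1984}, her induced risk attitude is
\[
V(F)=\max_a\Bigl\{v_1(-a)+\int v_2(z+a)\,dF(z)\Bigr\}.
\]
Let $v_1$ and $v_2$ be smooth with $v_i'>0>v_i''$, let $v_2$ have strictly decreasing absolute risk aversion, and let optimal savings $a_F$ be interior. By the envelope theorem, $U_F(z)=v_2(z+a_F)$. The first-order condition gives $a_{F_2}<a_{F_1}$, so $U_2$ is a strictly concave transformation of $U_1$. The analyst need not observe savings or know $v_1$ and $v_2$.
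\end{example}

\begin{remark}
The second choice cannot be dropped. By (\ref{E:report}), the report $r^1$ is also optimal for an SEU agent with an arbitrary belief $\mu'$ and the connected stakes $u'_\theta=r^1_\theta/\mu'_\theta$ on $[0,1]$.
\end{remark}

\section{Discussion}\label{S:disc}

\subsection{The maintained assumptions}

We have assumed that the state matters only through how good the consequence is. Some assumption of this kind is unavoidable: if the agent may use an arbitrary function of the joint distribution of states and payments, every belief fits every preference. Outside SEU our assumption can be refuted, since (\ref{E:formula}) must return the same number for all admissible $s$ and $s'$. It excludes agents whose attitude towards ambiguity cannot be described by a single belief.

We have also assumed that payments can outweigh the stakes (Remark \ref{R:overlap}). When they cannot, or when the preference over acts is exactly SEU and payments are bounded, one still needs a device such as the proxy of \citet{Tsakas2023}. The two methods are complementary. A proxy moves the belief and holds utility fixed, whereas our fallback payment moves the local utility and holds the belief fixed.

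\subsection{Without objective lotteries}

Generic identification extends to Savage's setting. Let $\Omega$ be a measurable state space, and let acts be simple functions from $\Omega$ to $X$. Consider atomless, countably additive beliefs with the same null events, and connected stakes that depend on the state through an unknown finite partition. Suppose that the actual pair is $(\mu,u)$, that $V$ has no flat segment, and that $(\mu',u')$ is another rationalization.

Fix an event $E$. Let $\Theta$ consist of the non-null cells of the common refinement of $\{E,\Omega\setminus E\}$ and the two partitions. By Lyapunov's convexity theorem, each cell can be split in any given proportions under $\mu$ and $\mu'$ simultaneously. So every finitely supported act over $\Theta$ is reproduced, under both beliefs, by a Savage act. When $V$ has no flat segment, the proof of Theorem \ref{T:bounded}(b) uses only the acts (\ref{E:swap}) and their mixtures. Hence $\mu'(E)=\mu(E)$.

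\subsection{Implementation}

The two tasks must be separate decisions. If one is drawn at random for payment, we need the agent to choose in each as she would if it stood alone \citep{ACH2018}. An agent who instead reduces both tasks to a single lottery has a single local utility, in line with \citet{KarniSafra1987}. If she is smooth, she then submits the same report twice, so this failure is visible to the analyst and does not produce a wrong belief.

Each report is a function, which in practice would be recorded on a grid. Formula (\ref{E:formula}) also becomes sensitive to errors as the curves approach straight lines. Our results concern exact identification, and we leave estimation from noisy reports open.

\end{document}
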